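\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\expn}[1]{\mathbb{E}\left[#1\right]}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}

\title{Induced factors in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for every graph $H$ and every $p$, an explicit first moment bound determines, up to a polylogarithmic factor, how large $n$ must be for the vertex set of $G(n,p)$ to split into induced copies of~$H$. Neither the order nor the degrees of $H$ need to be bounded, and different parts may be given different shapes. In particular, if $(\log n)^{C/\eps}\le d=o(n)$, then with high probability $G(n,d/n)$ can be partitioned into induced copies of any given bounded degree trees of order at most $(2-\eps)\frac nd\log d$ and total order~$n$. The constant $2$ is best possible even for a single tree.
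\end{abstract}

\section{Introduction}

As usual, $G(n,p)$ is the random graph on $n$ vertices whose edges appear independently with probability~$p$. We write $d=np$ and $q=\frac1{1-p}$. This paper is about partitions of $G(n,p)$ into large \emph{induced} subgraphs of prescribed shape.

The classical case is that of edgeless parts. For $d\to\infty$ and $p$ bounded away from~$1$, with high probability (\textbf{whp}) the independence number of $G(n,p)$ is $\sim2\log_qd$; see Grimmett and McDiarmid~\cite{GM} and Frieze~\cite{Fr}. Bollob\'as~\cite{Bo} and \L uczak~\cite{Lu91} proved that almost all vertices can be packed into independent sets of essentially this size, so that the chromatic number is $\sim n/(2\log_qd)$.

For parts with edges, research has concentrated on finding one of them. Erd\H os and Palka~\cite{EP} and Fernandez de la Vega~\cite{FV} showed that the largest induced tree also has order $\sim2\log_qd$. Prescribing the tree is harder when the graph is sparse. For paths, \L uczak~\cite{Lu93} and Suen~\cite{Su} obtained the length $\sim\frac nd\log d$. Glock~\cite{Gl} raised the constant to $3/2$, and Dragani\'c, Glock and Krivelevich~\cite{DGK} reached the optimal constant~$2$. Cooley, Dragani\'c, Kang and Sudakov~\cite{CDKS} conjectured the same for every bounded degree tree. The second moment method confirms this for $d=\omega(n^{1/2}\log n)$~\cite{Dr,Gl}, and for large constant~$d$, Gir\~ao and Hurley~\cite{GH} embedded bounded degree trees of linear order.

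This leaves the analogue of the chromatic number problem: can the \emph{whole} graph be partitioned into induced paths, or prescribed trees, of almost maximum order? More generally, which graphs tile $G(n,p)$ as induced subgraphs? For tilings by a fixed graph, not necessarily induced, the fundamental result is due to Johansson, Kahn and Vu~\cite{JKV}, and the theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP} is a general tool for monotone properties. Large induced tiles present two further difficulties. The property is not monotone, since additional edges destroy tiles. Moreover, leftover vertices cannot simply be slotted in: a given vertex has no neighbour in a given set of size $(2-\eps)\log_qd$ with probability only $d^{-2+\eps}$, while there are $O(d)$ parts to try.

\subsection{Induced factors}\label{sec:factors}

We answer the general question up to a polylogarithmic factor in~$n$. For graphs $J$ and $H$, let $\ind(J,H)$ be the number of \emph{induced embeddings} of $J$ into $H$, that is, injections preserving both adjacency and non-adjacency. Put
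\[
\mu(J)=p^{e(J)}(1-p)^{\binom{|J|}2-e(J)}.
\]
An \emph{induced $H$-factor} of $G$ is a partition of $V(G)$ into sets which induce copies of~$H$. If $G\sim G(n,p)$ has one, then $\ind(J,G)\ge\frac n{|H|}\ind(J,H)$ for every $J$, whereas $\expn{\ind(J,G)}\le n^{|J|}\mu(J)$. We therefore define
\[
n_p(H)=\max_{J:\,|J|\ge2}\left(\frac{\ind(J,H)}{|H|\,\mu(J)}\right)^{1/(|J|-1)},
\]
with the convention $n_p(K_1)=1$. By Markov's inequality, $G(n,p)$ has an induced $H$-factor with probability at most $n/n_p(H)$. (Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ} use a bound of this type for ordinary subgraph containment.) Our main theorem says that there is essentially no other obstruction.

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that the following holds for all $n\ge n_0$ and $0<p<1$. Let $H_1,\dots,H_r$ be graphs of total order $n$ with
\[
n_p(H_i)\le n/\log^{50}n\qquad\text{for all }i\in[r].
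\]
Then, with probability at least $1-1/n$, the vertex set of $G\sim G(n,p)$ has a partition $V_1,\dots,V_r$ such that $G[V_i]\cong H_i$ for all $i\in[r]$.
\end{theorem}

Thus, for arbitrary $H=H(n)$ and $p=p(n)$ with $|H|$ dividing $n$, \textbf{whp} an induced $H$-factor exists if $n\ge n_p(H)\log^{50}n$, and \textbf{whp} none exists if $n=o(n_p(H))$. Some logarithmic factor is needed: we have $n_p(K_2)=1/p$, and isolated vertices persist until $d\sim\log n$.

Here is the plan of the proof. We generate the random graph from independent \emph{labels} on the vertices. If a vertex may hold several labels, then the existence of an induced copy becomes a monotone event, to which the spread lemma applies (Section~\ref{sec:spread}). A computation of moments of order $\log n$ shows that the first moment condition provides the required spreadness, for many tiles at once (Section~\ref{sec:moments}). From this we deduce that almost all vertices can be tiled, and that any small prescribed set can be covered (Section~\ref{sec:cover}).

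The main point is then to pass from almost all vertices to all of them. We use absorption (cf.~\cite{RRS}), but construct no gadgets. Consider a large vertex set~$W$. For most small sets $X\subset W$, we can tile $W\setminus X$ up to a leftover which is much smaller still. There are far fewer possible leftovers than sets $X$, so one leftover occurs for very many~$X$. After fixing a few more vertices, these sets $X$ form a spread family. Hence $W$ can release any member of a spread family and tile the rest perfectly, apart from a small set which is known in advance. A final application of the spread lemma selects released sets which can be tiled together with these known vertices (Section~\ref{sec:absorb}).

\subsection{Trees, paths and cycles}\label{sec:trees}

The admissible order of a tile depends only logarithmically on $n$, so Theorem~\ref{thm:main} yields sharp constants. Say that $H$ has \emph{density at most $\gamma$} if $e(J)\le\gamma(|J|-1)$ for all non-empty $J\subset H$. Forests have density at most~$1$.

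\begin{theorem}\label{thm:sparse}
Let $\Delta,\gamma\ge1$, possibly depending on~$n$. Let $H_1,\dots,H_r$ be graphs of total order $n$, each with maximum degree at most $\Delta$, density at most $\gamma$ and order at most
\[
2\log_q\left(\frac{np^\gamma}{\Delta\log^{52}n}\right).
\]
Then \textbf{whp} $G(n,p)$ can be partitioned into induced copies of $H_1,\dots,H_r$.
\end{theorem}

\begin{proof}
Let $H=H_i$ have order $k$, and let $J$ be an induced subgraph with $j\ge2$ vertices and $c$ components. Then $\ind(J,H)\le k^c\Delta^{j-c}$ and $\mu(J)\ge p^{\gamma(j-c)}q^{-\binom j2}$. Hence $n_p(H)\le\max\{k,\Delta p^{-\gamma}\}q^{k/2}$. As $\log q\ge p$, we have $k\le2p^{-1}\log n$. So $n_p(H)\le2n/\log^{51}n$ and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{cor}\label{cor:trees}
\leavevmode
\begin{enumerate}
\item[\rm(i)] Fix $\eps>0$ and let $d\ge(\log n)^{208/\eps}$. Given forests of total order $n$, each with maximum degree at most $d^{\eps/4}$ and order at most $(2-\eps)\log_qd$, \textbf{whp} $G(n,p)$ can be partitioned into induced copies of these forests.
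\item[\rm(ii)] If $d=(\log n)^{\omega(1)}$ and $p\le0.99$, then \textbf{whp} the least number of parts in a partition of $G(n,p)$ into induced paths is $\sim n/(2\log_qd)$, and hence asymptotic to the chromatic number. The same holds for induced cycles.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i), and with it the upper bound for paths, is the case $\gamma=1$ of Theorem~\ref{thm:sparse}. A cycle of length $k$ has density $\gamma=1+\frac1{k-1}$. For $k\sim(2-\eps)\log_qd$ we have $p^\gamma\sim p$, so the upper bound for cycles follows too. The lower bounds hold because \textbf{whp} every induced forest has order at most $(2+o(1))\log_qd$, by a first moment calculation (see~\cite{DGK}).
\end{proof}

In its range of $d$, part~(i) is a spanning version of the conjecture from~\cite{CDKS}. Its edgeless case is the Bollob\'as--\L uczak theorem with prescribed class sizes (cf.~\cite{KP}). For forests, the dependence on $\Delta$ in Theorem~\ref{thm:sparse} is also correct. Indeed, if $p\le1/2$, a union of stars $K_{1,\Delta}$ of total order $k\ge1/p$ has at most $(O(d/\Delta)q^{-k/2})^k$ induced copies in expectation. At the dense end, we always have $n_{1/2}(H)\le|H|2^{|H|/2}$. So \emph{any} given graph whose order divides $n$ and is at most $2\log_2n-C\log\log n$ \textbf{whp} tiles $G(n,1/2)$ as an induced subgraph, where $C$ is an absolute constant.

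Apart from standard facts, the only external result used in the proof of Theorem~\ref{thm:main} is the spread lemma (Theorem~\ref{thm:spread}).

\subsection{Notation}

We write $|G|$, $e(G)$ and $\Delta(G)$ for the order, number of edges and maximum degree of $G$, and $G(V,p)$ for the random graph on a vertex set~$V$. Logarithms without a base are natural. We use Chernoff's bound in the form $\prob{X\ge t}\le2^{-t}$ for binomial $X$ and $t\ge6\expn X$.

From now on, $n,p,H_1,\dots,H_r$ are as in Theorem~\ref{thm:main}, and $n$ is sufficiently large. The graphs $H_i$ are called \emph{tiles} and are taken to be vertex-disjoint. Set
\[
k=\max_i|H_i|,\qquad\ell=\lceil\log_2n\rceil,\qquad m=\lfloor n/\ell^{46}\rfloor,\qquad M=m\ell^4.
\]
Then $n_p(H_i)\le m/2$, but we shall only use that $n_p(H_i)\le m-1$. Taking complements, we may assume that $p\le1/2$. Since $n_p(H_i)$ and the probability in question are continuous in $p$, we may also assume that $p$ is rational. For every tile $H$ and non-empty graph $J$,
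\begin{equation}\label{eq:first}
\ind(J,H)\le|H|\,m^{|J|-1}\mu(J).
\end{equation}
Moreover,
\begin{equation}\label{eq:basic}
k\le m,\qquad pk\le2\ell,\qquad e(J)\le\ell|J|\quad\text{for every subgraph $J$ of a tile.}
\end{equation}
Indeed, summing over the two graphs $J$ of order two gives $|H|-1\le n_p(H)$. For an induced subgraph $J$ of a tile, \eqref{eq:first} gives $\mu(J)\ge n^{-|J|}$, while $\mu(J)\le e^{-p\binom{|J|}2}$ and $\mu(J)\le2^{-e(J)}$. This implies the other two bounds. In particular, each tile has an ordering in which every vertex has at most $2\ell$ earlier neighbours.

A \emph{list} $\cH$ is a set of tiles, $V(\cH)$ is the union of their vertex sets, and $v(\cH)=|V(\cH)|$. A \emph{copy} of $\cH$ in $G$ is an injection $V(\cH)\to V(G)$ which is an induced embedding on each tile. Edges between different tiles are unrestricted. A bijective copy is an \emph{$\cH$-factor}. A \emph{batch} is a list with $v(\cH)\le2m$, and it is \emph{full} if $v(\cH)\ge m$. Every list can be cut into batches, all but at most one of which are full.

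\section{Spreadness}\label{sec:spread}

The purpose of this section is to turn spread distributions into induced embeddings. We need a version with roots.

Let $L$ be a finite, possibly empty, set of \emph{roots}. An \emph{$L$-extension} is a graph whose vertex set contains $L$ and which has no edges inside~$L$. Its other vertices are \emph{free}. Let $G_L(V,p)$ be the random extension with free vertex set $V$ in which each pair not inside $L$ is an edge independently with probability~$p$. If $J$ has free vertex set $V$, put $\mu_L(J)=\prob{G_L(V,p)=J}$. Embeddings of extensions fix every root, and $\ind_L$ counts the induced ones. All probability spaces below are finite.

A random $L$-extension $R$ on a fixed free vertex set $A$ is \emph{$\kappa$-thin} if every $L$-extension $J$ with $s\ge1$ free vertices satisfies
\[
\expn{\ind_L(J,R)}\le\kappa^s\mu_L(J).
\]
Following Pham, Sah, Sawhney and Simkin~\cite{PSSS}, who use the term vertex-spread, we call a random injection $\phi\colon A\to V$ \emph{$\rho$-spread} if $\prob{\phi(a_1)=v_1,\dots,\phi(a_s)=v_s}\le\rho^s$ for all $s$, all distinct $a_1,\dots,a_s\in A$ and all $v_1,\dots,v_s\in V$.

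\begin{lemma}\label{lem:transfer}
Let $|V|\le n$ and $\kappa\rho\le\ell^{-3/2}$. Let $(R,\phi)$ be a random pair, where $R$ is a $\kappa$-thin $L$-extension with free vertex set $A$ and, conditional on any value of $R$, the injection $\phi\colon A\to V$ is $\rho$-spread. Then, with probability at least $1-n^{-10}$, the graph $G\sim G_L(V,p)$ has the following property: for some $(R_0,\phi_0)$ in the support of $(R,\phi)$, the map $\phi_0$ is an induced embedding of $R_0$ into~$G$.
\end{lemma}

We rely on the spread lemma of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ} and Frankston, Kahn, Narayanan and Park~\cite{FKNP}. For the dependence on the error probability, see Bell~\cite{Be}.

\begin{theorem}[Spread lemma]\label{thm:spread}
There is an absolute constant $C$ with the following property. Let $S$ be a random subset of a finite set $Z$ such that always $|S|\le n$, and $\prob{B\subset S}\le\sigma^{|B|}$ for all $B\subset Z$. Let $0<\eta\le1/2$ and $C\sigma\log(n/\eta)\le\theta\le1$. If each element of $Z$ is selected independently with probability $\theta$, then with probability at least $1-\eta$ the selected set contains a member of the support of~$S$.
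\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Choose an integer $Q$ and a set $I\subset\bZ_Q$ with $|I|=pQ$, and let $\Omega=\bZ_Q^{L\cup V}$. A \emph{labelling} of $U\subset V$ assigns some $\omega_v\in\Omega$ to each $v\in U$. It defines an extension with free vertex set $U$ as follows. Two vertices $u,v\in U$ are adjacent if $\omega_u(v)+\omega_v(u)\in I$, and $v\in U$ is adjacent to $z\in L$ if $\omega_v(z)\in I$. Different pairs use different coordinates, so a uniformly random labelling defines $G_L(U,p)$. Thus an extension $J$ with free vertex set $U$ is defined by exactly $|\Omega|^{|U|}\mu_L(J)$ labellings.

Sample $(R,\phi)$, and choose a labelling of $\phi(A)$ uniformly among those which define $\phi(R)$. Let $S=\{(v,\omega_v):v\in\phi(A)\}\subset V\times\Omega$. Given $(R,\phi)$, the restriction of this labelling to any $U\subset\phi(A)$ is uniform among the labellings which define $\phi(R)[L\cup U]$. This is because, for $u\in U$ and $v\in\phi(A)\setminus U$, the coordinate $\omega_u(v)$ stays uniform when we condition on whether $\omega_u(v)+\omega_v(u)\in I$.

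Let $B\subset V\times\Omega$ have size $s\ge1$. If $\prob{B\subset S}>0$, then $B$ is a labelling of some $s$-set $U$, and defines an extension~$J$. The event $B\subset S$ requires that $U\subset\phi(A)$ and that $\phi^{-1}$ gives an induced embedding of $J$ into~$R$. Given $R$, this has probability at most $\ind_L(J,R)\rho^s$. Therefore
\[
\prob{B\subset S}\le\frac{\expn{\ind_L(J,R)}\rho^s}{|\Omega|^s\mu_L(J)}\le\left(\frac{\kappa\rho}{|\Omega|}\right)^s.
\]
Now give each label to each vertex of $V$ independently with probability $1/|\Omega|$. By Theorem~\ref{thm:spread}, with probability at least $1-n^{-10}$ the resulting subset of $V\times\Omega$ contains a member of the support of~$S$. Call this a success.

Finally, we replace the label sets, one vertex at a time, by single uniformly random labels. This is McDiarmid's coupling argument~\cite{McD}; see~\cite{HY} for its use together with spreadness. Fix the labels of all vertices other than~$v$. Since $S$ contains at most one label of $v$, either success is already certain, or there is $\Omega'\subset\Omega$ such that we succeed exactly when $v$ holds a label from~$\Omega'$. The replacement changes the probability of this from $1-(1-1/|\Omega|)^{|\Omega'|}$ to $|\Omega'|/|\Omega|$, which is no smaller. In the end the labels define $G_L(V,p)$, and a success gives the desired pair.
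\end{proof}

\section{Higher moments}\label{sec:moments}

Next we show that the first moment condition~\eqref{eq:first} supplies a thin random graph for every batch. There are no roots in this section. Put $\kappa_0=3000m\ell^2$.

\begin{lemma}\label{lem:thin}
For every batch $\cH$ there is an $8\kappa_0$-thin random graph $R$ on $V(\cH)$ such that always $R[V(H)]=H$ for all $H\in\cH$.
\end{lemma}

The obvious candidate is obtained by placing random edges between the tiles. Some graphs $J$ may then be too likely to appear, because they can be distributed over the tiles in many ways. We show that usually none of these appears at all.

Fix the batch~$\cH$. A \emph{pattern} $P$ on a set $A$ declares some pairs to be edges and some other pairs to be non-edges. Let $\mu(P)$ be the probability that $G(A,p)$ agrees with~$P$. Patterns are \emph{consistent} if they do not disagree on any pair, in which case we can form their union and intersection. For an injection $f\colon A\to V(\cH)$, let $P_f$ be the pattern which declares exactly the pairs mapped into a common tile, according to their status in that tile.

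\begin{prop}\label{prop:step}
Let $|A|=b\ge1$, and let $P$ be the union of at most $\ell$ consistent patterns of the form~$P_g$. Then
\[
\Sigma:=\sum_f\frac1{\mu(P_f\cap P)}\le\kappa_0^b,
\]
where the sum is over all injections $f\colon A\to V(\cH)$ for which $P_f$ is consistent with~$P$.
\end{prop}

\begin{proof}
Let $E$ be the set of pairs declared by $P$, and $E^+\subset E$ the set of declared edges. By~\eqref{eq:basic}, $|E^+|\le\ell^2b$ and $p|E|\le p\ell bk/2\le\ell^2b$. Obtain $F$ from $E^+$ by adding each other pair of $E$ independently with probability~$p$. Then $\expn{|F|}\le2\ell^2b$.

For $f$ as in the sum, let $E_f$ be the set of pairs declared by $P_f\cap P$. Let $\pi_f$ be the partition of $A$ into the components of the graph $(A,E_f\cap F)$, and let $X_f$ count the pairs of $E_f$ joining different parts. We claim that $\expn{X_f}\le b/p$; this is the sampling argument of Karger, Klein and Tarjan~\cite{KKT}. Go through $E_f$ in a fixed order, and call a pair \emph{active} if its ends are not connected by earlier pairs of $E_f\cap F$. Given the past, an active pair lies in $F$ with probability at least~$p$. The active pairs in $F$ form a forest, so the expected number of active pairs is at most $b/p$. Every pair counted by $X_f$ is active, which proves the claim.

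By Markov's inequality, for each $f$ we have both $|F|\le8\ell^2b$ and $X_f\le2b/p$ with probability at least $1/4$. We can therefore fix $F$ with $|F|\le8\ell^2b$ such that the maps with $X_f\le2b/p$ contribute at least $\Sigma/4$. The pairs counted by $X_f$ are declared non-edges, as $E^+\subset F$. Since $(1-p)^{-1/p}\le4$, each of these maps satisfies
\[
\frac1{\mu(P_f\cap P)}\le16^b\prod_{B\in\pi_f}\frac1{\mu(P[B])},
\]
where $P[B]$ is the restriction of $P$ to~$B$.

Each part $B\in\pi_f$ is mapped into a single tile, in agreement with $P[B]$. Summing~\eqref{eq:first} over all $H\in\cH$ and all graphs $J$ on $B$ which agree with $P[B]$, we see that there are at most $2m^{|B|}\mu(P[B])$ possibilities for $f|_B$. Hence those of our maps which have a given partition contribute at most $(32m)^b$. The partition is determined by a set of at most $b$ pairs of $F$, so there are at most $(8e\ell^2)^b$ partitions. Altogether, $\Sigma\le4(256e\,m\ell^2)^b\le\kappa_0^b$.
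\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
Let $R'$ consist of the tiles of $\cH$, with each pair between different tiles added independently with probability~$p$. For any graph $J$ we have $\expn{\ind(J,R')}=\Lambda(J)\mu(J)$, where
\[
\Lambda(J)=\sum_{f:\,J\text{ agrees with }P_f}\frac1{\mu(P_f)}
\]
and $f$ runs over injections $V(J)\to V(\cH)$. Call a non-empty graph $J$ \emph{heavy} if $\Lambda(J)>(4\kappa_0)^{|J|}$. This depends only on the isomorphism type of~$J$.

Fix $A\subset V(\cH)$ of size $b\ge1$, and let $f_0$ be the inclusion map. Then $R'[A]$ is distributed as $G(A,p)$ conditioned to agree with $P_{f_0}$. Summing over those $f_1,\dots,f_\ell$ for which $P_{f_0},\dots,P_{f_\ell}$ are consistent, we obtain
\begin{align*}
\expn{\Lambda(R'[A])^\ell}&=\sum_{f_1,\dots,f_\ell}\frac{\mu(P_{f_0}\cup\dots\cup P_{f_\ell})}{\mu(P_{f_0})\cdots\mu(P_{f_\ell})}\\
&=\sum_{f_1,\dots,f_\ell}\ \prod_{i=1}^\ell\frac1{\mu\big(P_{f_i}\cap(P_{f_0}\cup\dots\cup P_{f_{i-1}})\big)}\le\kappa_0^{b\ell}.
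\end{align*}
Here we applied Proposition~\ref{prop:step} to the sums over $f_\ell,\dots,f_1$ in turn. So $R'[A]$ is heavy with probability at most $4^{-b\ell}\le n^{-2b}$. By a union bound, with probability at least $1/2$ no induced subgraph of $R'$ is heavy. Let $R$ be $R'$ conditioned on this event. Then $\expn{\ind(J,R)}$ is zero if $J$ is heavy, and at most $2(4\kappa_0)^{|J|}\mu(J)$ otherwise.
\end{proof}

\section{Covering}\label{sec:cover}

In this section we tile almost all vertices (Lemma~\ref{lem:almost}) and cover a prescribed small set (Lemma~\ref{lem:roots}). As in the expose-and-merge approach to colouring~\cite{Lu91,Ma}, a vertex has to take part in several attempts, so we must cope with pairs that have been exposed before.

A \emph{cell} is a graph on at most $m$ vertices in which every vertex set $S$ spans at most $6\ell m|S|/k$ edges. Induced subgraphs of cells are cells.

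\begin{prop}\label{prop:cells}
If $u\le n$, then with probability at least $1-n^{-4}$, every set of at most $m$ vertices of $G(u,p)$ induces a cell.
\end{prop}

\begin{proof}
By~\eqref{eq:basic}, a set of size $s\le m$ spans at most $\ell ms/k$ edges in expectation. It spans more than six times this number with probability at most $2^{-6\ell ms/k}\le n^{-6s}$. Now take a union bound.
\end{proof}

Suppose that we are given vertex-disjoint cells whose vertex sets have union~$V$. An injection $V(\cH)\to V$ is \emph{compatible} if, whenever two vertices of one tile are mapped into one cell, they are non-adjacent in the tile and their images are non-adjacent in the cell. A compatible copy of $\cH$ in a graph on $V$ remains a copy if, inside any number of the cells, we overwrite the graph with the cell.

\begin{lemma}\label{lem:batch}
Let $\cH$ be a batch, and let $V$ be partitioned into fixed cells, where $M\le|V|\le n$. With probability at least $1-n^{-10}$, the graph $G(V,p)$ contains a compatible copy of~$\cH$.
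\end{lemma}

\begin{proof}
At least $M/2$ vertices have degree at most $24\ell m/k$ in their cell, and we only use those. Order $V(\cH)$ so that every vertex has at most $2\ell$ earlier neighbours, and choose the images one by one. For the current vertex, exclude all vertices already used, all cells containing the image of an earlier neighbour, and all cell neighbours of the images of earlier vertices of its tile. At least
\[
M/2-2m-2\ell m-24\ell m\ge M/4
\]
vertices remain, and we pick one uniformly at random. The resulting injection $\phi$ is always compatible and is $(4/M)$-spread. Take $R$ from Lemma~\ref{lem:thin}, independently of~$\phi$. Since $32\kappa_0/M=O(\ell^{-2})$, Lemma~\ref{lem:transfer} with $L=\emptyset$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:almost}
Let $m\ell^{43}\le u\le n$, and let $\cH$ be a list with $v(\cH)\le(1-\ell^{-17})u$. With probability at least $1-2n^{-4}$, the graph $G(u,p)$ contains a copy of~$\cH$.
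\end{lemma}

\begin{proof}
Choose a prime $t$ with $\sqrt{u/m}\le t\le2\sqrt{u/m}$. Split the vertices into $t^2$ sets of size at most $m$, indexed by the points of the affine plane of order $t$, and expose the pairs inside each set. By Proposition~\ref{prop:cells}, we may assume that we obtain cells. Cut $\cH$ into batches, all but the last being full.

We embed the batches in at most $t$ rounds, each using a new parallel class of lines. In a round, we split the uncovered vertices on each line of the class into blocks of size $M$, leaving fewer than $M$ vertices per line. At least $\ell^{-17}u$ vertices are uncovered, so the number of blocks is at least
\[
\frac u{\ell^{17}M}-t\ge\frac u{2\ell^{21}m}.
\]
In each block we embed the next batch, as long as there is one. Two points lie on only one line, so the pairs of a block which join different cells are still unexposed. Together with independent dummy pairs inside the cells, they form a binomial random graph on the block. By Lemma~\ref{lem:batch}, with probability at least $1-n^{-10}$ it contains a compatible copy of the batch, which is then a copy in the true graph.

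There are at most $n$ batches, so all attempts succeed with probability at least $1-n^{-9}$. If a batch were then left after $t$ rounds, we would have covered at least $tu/(2\ell^{21})>u$ vertices, which is absurd.
\end{proof}

We state the second result in the form required by Lemma~\ref{lem:transfer}.

\begin{lemma}\label{lem:roots}
Let $D$ be a graph on $L$ in which every set of at most $m$ vertices induces a cell. Let $\cH$ be a list with $v(\cH)\ge4\ell^6(|L|+m)$. Then there is a $4\ell^4v(\cH)$-thin random $L$-extension $R$ with $v(\cH)-|L|$ free vertices such that $D\cup R$ always has an $\cH$-factor.
\end{lemma}

\begin{proof}
Cut $\cH$ into at most $2v(\cH)/m$ batches, of which at least $\ell^6\lceil|L|/m\rceil$ are full. Give each batch a private set of $M$ new vertices. The union $U$ of these sets has size at most $2\ell^4v(\cH)$. Let $G\sim G_L(U,p)$. We claim that, with probability at least $1/2$, the graph $D\cup G$ contains a copy of $\cH$ which covers~$L$.

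Split $L$ into $\lceil|L|/m\rceil$ sets of size at most $m$, and assign $\ell^6$ full batches to each. Consider one of these sets and treat its batches in turn. Let $Y$ be its currently uncovered part, and suppose that $Y\ne\emptyset$. Put $g=\lceil M/|Y|\rceil\le2M/|Y|$. Let $V$ consist of $Y$ and $(g-1)|Y|$ private vertices of the current batch. Equip $V$ with the cell $D[Y]$ and with $g-1$ fictitious cells isomorphic to it. The pairs of $G$ in $V$ which are not inside $Y$, together with fresh dummy pairs inside $Y$, form a graph distributed as $G(V,p)$. If this graph contains compatible copies of the batch, choose one uniformly at random. It is also a copy in $D\cup G$. Otherwise, record a failure and leave $Y$ unchanged.

This experiment is symmetric under permutations of the $g$ cells. By Lemma~\ref{lem:batch}, the expected number of newly covered vertices of $Y$ is therefore at least $m/(2g)\ge|Y|/(4\ell^4)$. After all steps, the expected number of uncovered vertices in $L$ is at most $ne^{-\ell^2/4}$. Every batch which was not needed in this process is embedded in its private set, using Lemma~\ref{lem:batch} with one-vertex cells. The probability that any application of that lemma fails is at most $n^{-9}$, and the claim follows.

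Condition on the event in the claim and choose such a copy. Let $R$ be the subextension of $G$ induced by its image, with the free vertices renamed $1,\dots,v(\cH)-|L|$. If $J$ has $s\ge1$ free vertices, then
\[
\expn{\ind_L(J,R)}\le2\,\expn{\ind_L(J,G)}\le(2|U|)^s\mu_L(J).\qedhere
\]
\end{proof}

\section{Absorbing}\label{sec:absorb}

We now carry out the absorption sketched in Section~\ref{sec:factors} and prove Theorem~\ref{thm:main}. Set
\[
T=4\ell^2,\qquad w=\left\lfloor\frac{n-m}{2T}\right\rfloor,\qquad x=\lfloor w/\ell^8\rfloor,\qquad y=\lfloor w/\ell^{16}\rfloor,\qquad h=\lceil k/\ell^2\rceil.
\]
Note that $w\ge m\ell^{44}/9$. The next lemma provides the absorbers.

\begin{lemma}\label{lem:absorber}
Let $|W|=w$, and let $\cH$ be a list with $y\le w-x-v(\cH)\le2y$. With probability at least $1-n^{-3}$, the graph $G\sim G(W,p)$ admits a set $L\subset W$ with $|L|\le3\ell y$, an integer $x'\in[x-3\ell y,x]$ and a $(20/w)$-spread random injection $\phi\colon[x']\to W\setminus L$ such that always
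\begin{enumerate}
\item[\rm(a)] $\phi(i)$ and $\phi(j)$ are non-adjacent in $G$ whenever $0<|i-j|<h$;
\item[\rm(b)] $G-(L\cup\im\phi)$ has an $\cH$-factor.
\end{enumerate}
\end{lemma}

To obtain (a), we use the switchings of Sauer and Spencer~\cite{SS}; see~\cite{ABKN} for a related spread result. A \emph{packing} of two graphs $F,G$ of equal order is a bijection $V(F)\to V(G)$ which maps no edge to an edge.

\begin{prop}\label{prop:packing}
Let $F,G$ be graphs of order $z\ge20$ with $\Delta(F)(\Delta(G)+1)\le z/10$. Then packings exist, and a uniformly random packing is $(5/z)$-spread.
\end{prop}

\begin{proof}
Let $\sigma\colon V(F)\to V(G)$ be a bijection and $a\in V(F)$. Call $a'\ne a$ a \emph{partner} of $a$ if $aa'\notin E(F)$ and, after exchanging the images of $a$ and $a'$, no edge of $F$ at $a$ or $a'$ is mapped to an edge. All but at most $1+\Delta(F)+2\Delta(F)\Delta(G)\le z/4$ vertices are partners of~$a$.

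For a spanning subgraph $F'\subset F$, let $N(F')$ be the number of packings of $F',G$. Let $ac\in E(F)\setminus E(F')$. A packing of $F'$ which maps $ac$ to an edge yields at least $z/2$ packings of $F'+ac$, by exchanging $a$ with a partner. Each of these arises at most $\Delta(G)$ times, as the new image of the partner is a neighbour of the image of~$c$. Thus $N(F')\le(1+2\Delta(G)/z)N(F'+ac)$. Adding the edges of $F$ one by one gives $N(F)\ge z!\,e^{-z/10}$.

Now prescribe the images of $s$ vertices. If $s>z/4$, a random packing obeys these prescriptions with probability at most $e^{z/10}(z-s)!/z!\le(5/z)^s$. Suppose $s\le z/4$. In a packing which obeys all $s$ prescriptions, we can exchange the last prescribed vertex with any of at least $z/2$ unprescribed partners. The resulting packings obey the first $s-1$ prescriptions and determine the original one. By induction, the probability is at most $(2/z)^s$.
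\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:absorber}]
Call an $x$-set $X\subset W$ \emph{good} if $\Delta(G[X])\le12\ell x/k$ and $G-X$ contains a copy of~$\cH$. By Chernoff's bound and Lemma~\ref{lem:almost}, a fixed $X$ is good with probability at least $1-3n^{-4}$. So, with probability at least $1-n^{-3}$, at least half of all $x$-sets are good. Fix such a graph~$G$.

A copy of $\cH$ in $G-X$ misses exactly $w-x-v(\cH)\le2y$ vertices of $G-X$, and there are at most $2^{2\ell y}$ sets of this size. By the pigeonhole principle, there are a set $L_0$ of this size and a family $\cE$ of at least $2^{-2\ell y-1}\binom wx$ good sets such that each $X\in\cE$ is disjoint from $L_0$ and $G-(L_0\cup X)$ has an $\cH$-factor.

We pass to a spread subfamily in the usual way (cf.~\cite{ALWZ}). Let $K$ be a largest set which is contained in at least $(2x/w)^{|K|}|\cE|$ members of $\cE$; the empty set qualifies. As $K$ lies in at most $(x/w)^{|K|}\binom wx$ sets of size $x$, we have $|K|\le2\ell y+1$. Put $L=L_0\cup K$ and $x'=x-|K|$. Choose $X$ uniformly among the members of $\cE$ containing $K$, and let $X'=X\setminus K$. Then $G-(L\cup X')$ has an $\cH$-factor, and the maximality of $K$ gives
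\[
\prob{B\subset X'}\le(2x/w)^{|B|}\qquad\text{for all }B\subset W.
\]

Let $F$ be the graph on $[x']$ in which $i$ and $j$ are adjacent if $0<|i-j|<h$. Then
\[
\Delta(F)\big(\Delta(G[X'])+1\big)\le\frac{2k}{\ell^2}\cdot\frac{13\ell x}k\le\frac{x'}{10}.
\]
Given $X'$, let $\phi$ be a uniformly random packing of $F$ and $G[X']$. Then (a) and (b) hold. By Proposition~\ref{prop:packing}, $\phi$ is spread with parameter $(2x/w)(5/x')\le20/w$.
\end{proof}

The pairs inside an absorber are exposed, so the edges of the last tiles must run between different absorbers. The following colouring arranges this.

\begin{prop}\label{prop:colour}
Let $x_1,\dots,x_T\in[x-3\ell y,x]$ be integers, and let $F_1,F_2,\dots$ be vertex-disjoint subgraphs of tiles with total order $\sum_bx_b$. Then their vertices can be partitioned into sets $A_1,\dots,A_T$ with $|A_b|=x_b$ such that each $A_b\cap V(F_j)$ is an independent set of size at most $h$ in~$F_j$.
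\end{prop}

\begin{proof}
We read the indices $b$ modulo~$T$. Each $F_j$ is $(2\ell+1)$-colourable, and so splits into at most $2\ell+1+k/h\le T/2$ independent \emph{pieces} of size at most~$h$. Choose independent uniform shifts $\sigma_j\in\bZ_T$, and put the $c$th piece of $F_j$ into a set $Y_{\sigma_j+2c}$. As $T$ is even, each $Y_{b-1}\cup Y_b$ contains at most one piece of~$F_j$.

The size of $Y_b$ is a sum of independent variables with values in $[0,k]$. It has mean $\frac1T\sum_ix_i$ and variance at most $kx$. Hence we can fix the shifts so that
\[
\sum_b\big||Y_b|-x_b\big|\le T\big(\sqrt{kx}+3\ell y\big)\le x/10.
\]
For $0\le b\le T$, let $z_b=\lfloor x/4\rfloor+\sum_{i=1}^b(|Y_i|-x_i)$. Then $z_T=z_0$ and $0\le z_b\le|Y_b|$. Move $z_b$ vertices from $Y_b$ to $Y_{b+1}$, simultaneously for all $b\in[T]$. The resulting set $A_b\subset Y_{b-1}\cup Y_b$ has size $|Y_b|-z_b+z_{b-1}=x_b$.
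\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G\sim G(n,p)$. Split its vertex set into sets $W^i_b$ of size $w$, for $i\in\{1,2\}$ and $b\in[T]$, and a remainder $N$ with $m\le|N|\le2m$. Since $k\le m\le y$, we can greedily choose disjoint lists $\cH^i_b$ with $y\le w-x-v(\cH^i_b)\le2y$. Let $\cH^*$ be the list of all other tiles.

Expose the pairs inside each $W^i_b$. With probability at least $1-2Tn^{-3}$, the conclusion of Lemma~\ref{lem:absorber} holds for all the pairs $W^i_b,\cH^i_b$. Fix such an outcome, and denote the resulting sets, integers and random injections by $L^i_b$, $x^i_b$ and~$\phi^i_b$. By (b),
\[
v(\cH^*)=|N|+\sum_{i,b}\big(|L^i_b|+x^i_b\big).
\]

The absorbers on each side will take care of the exceptional vertices of the other side, and $N$ serves to adjust the sizes. As tiles have at most $|N|$ vertices, there are partitions $N=N^1\cup N^2$ and $\cH^*=\cH^1\cup\cH^2$ such that, for $i=1,2$,
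\[
v(\cH^i)=|L^i|+\sum_bx^i_b,\qquad\text{where }L^i=N^i\cup\bigcup_bL^{3-i}_b.
\]
We have $|L^i|\le4\ell yT$ and $Tx/2\le v(\cH^i)\le2Tx$. In particular, $v(\cH^i)\ge4\ell^6(|L^i|+m)$. Expose the remaining pairs inside $L^1$ and inside~$L^2$. By Proposition~\ref{prop:cells}, at a cost of $n^{-4}$ in the overall probability, we may assume that every subset of $L^1$ or $L^2$ of size at most $m$ induces a cell. Fix such an outcome of the pairs exposed so far.

Consider $i\in\{1,2\}$, and let $V^i=\bigcup_b(W^i_b\setminus L^i_b)$. By Lemma~\ref{lem:roots}, there is an $8\ell^4Tx$-thin random $L^i$-extension $R$ with $\sum_bx^i_b$ free vertices such that $G[L^i]\cup R$ always has an $\cH^i$-factor. For each value of $R$, fix such a factor, and apply Proposition~\ref{prop:colour} to the subgraphs which its tiles induce on the free vertices. This partitions the free vertices into sets $A_b$ of size~$x^i_b$. Enumerate each $A_b$ so that vertices of the same tile are consecutive, and map it into $W^i_b\setminus L^i_b$ using~$\phi^i_b$. Here, the maps $\phi^i_b$ are sampled independently of each other and of~$R$. Given $R$, the combined injection $\phi$ into $V^i$ is $(20/w)$-spread, and
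\[
8\ell^4Tx\cdot\frac{20}w\le\frac{640}{\ell^2}\le\ell^{-3/2}.
\]

The pairs between $L^i$ and $V^i$ are unexposed, and so are the pairs in $V^i$ which join different sets~$W^i_b$. Together with independent dummy pairs inside each $W^i_b\setminus L^i_b$, they form a graph $G'\sim G_{L^i}(V^i,p)$. By Lemma~\ref{lem:transfer}, with probability at least $1-n^{-10}$ there is a pair $(R_0,\phi_0)$ in the support of $(R,\phi)$ such that $\phi_0$ is an induced embedding of $R_0$ into~$G'$.

We check that $\phi_0$ carries each tile of the chosen factor of $G[L^i]\cup R_0$ to an induced copy in~$G$. Only the dummy pairs need attention. These correspond to two vertices of the tile which lie in the same set~$A_b$. By Proposition~\ref{prop:colour}, such vertices are non-adjacent in the tile, and their positions in $A_b$ differ by less than~$h$. By (a), their images are non-adjacent in $G$, as required. Hence $G[L^i\cup\im\phi_0]$ has an $\cH^i$-factor. Moreover, by (b), the graph $G[W^i_b\setminus(L^i_b\cup\im\phi_0)]$ has an $\cH^i_b$-factor for each~$b$.

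The factors obtained for $i=1$ and $i=2$ together use every tile and every vertex exactly once. The total failure probability is at most $2Tn^{-3}+n^{-4}+2n^{-10}\le1/n$.
\end{proof}

\section{Concluding remarks}

\begin{itemize}
\item We made no effort to optimise the exponent $50$. We conjecture that the condition $n\ge Cn_p(H_i)\log n$, with an absolute constant $C$, suffices in Theorem~\ref{thm:main}. Perfect matchings show that this would be best possible.

\item Our results give nothing for trees when $d$ is constant. A partition into non-trivial trees requires $d\ge(1-o(1))\log n$, so the range in Corollary~\ref{cor:trees}(i) is optimal up to the power of the logarithm. It seems likely that for bounded degree forests, $d\ge C\log n$ is enough, with $C$ depending on the maximum degree. This would need a further idea, since in that range even the loss of one factor $\log n$ affects the constant~$2$.

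\item The proof yields no efficient algorithm. This is to be expected, as the case of edgeless tiles already produces independent sets of almost twice the size found by the greedy algorithm.

\item We made essential use of the fact that pairs between different tiles are unconstrained. More generally, one can prescribe arbitrary edge-disjoint graphs $F$ and $K$ on $n$ vertices and ask for a bijection onto $V(G(n,p))$ which maps $F$ to edges and $K$ to non-edges. It would be interesting to know whether a first moment bound governs this problem too.
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{ABKN} P.~Allen, J.~B\"ottcher, Y.~Kohayakawa and M.~Neve, \emph{Robustness of the Sauer--Spencer theorem}, arXiv:2507.03676.
\bibitem{ALWZ} R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang, \emph{Improved bounds for the sunflower lemma}, Ann. of Math. 194 (2021), 795--815.
\bibitem{Be} T.~Bell, \emph{The Park--Pham theorem with optimal convergence rate}, Electron. J. Combin. 30 (2023); arXiv:2210.03691.
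\bibitem{Bo} B.~Bollob\'as, \emph{The chromatic number of random graphs}, Combinatorica 8 (1988), 49--55.
\bibitem{CDKS} O.~Cooley, N.~Dragani\'c, M.~Kang and B.~Sudakov, \emph{Large induced matchings in random graphs}, SIAM J. Discrete Math. 35 (2021), 267--280.
\bibitem{Dr} N.~Dragani\'c, \emph{Large induced trees in dense random graphs}, preprint (2020).
\bibitem{DGK} N.~Dragani\'c, S.~Glock and M.~Krivelevich, \emph{The largest hole in sparse random graphs}, Random Structures Algorithms 61 (2022), 666--677.
\bibitem{EP} P.~Erd\H os and Z.~Palka, \emph{Trees in random graphs}, Discrete Math. 46 (1983), 145--150.
\bibitem{FV} W.~Fernandez de la Vega, \emph{The largest induced tree in a sparse random graph}, Random Structures Algorithms 9 (1996), 93--97.
\bibitem{FKNP} K.~Frankston, J.~Kahn, B.~Narayanan and J.~Park, \emph{Thresholds versus fractional expectation-thresholds}, Ann. of Math. 194 (2021), 475--495.
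\bibitem{Fr} A.~Frieze, \emph{On the independence number of random graphs}, Discrete Math. 81 (1990), 171--175.
\bibitem{GH} A.~Gir\~ao and E.~Hurley, \emph{Embedding induced trees in sparse expanding graphs}, arXiv:2406.04260.
\bibitem{Gl} S.~Glock, \emph{Note on induced paths in sparse random graphs}, arXiv:2102.09289.
\bibitem{GM} G.~Grimmett and C.~McDiarmid, \emph{On colouring random graphs}, Math. Proc. Cambridge Philos. Soc. 77 (1975), 313--324.
\bibitem{HY} J.~Han and X.~Yuan, \emph{On rainbow thresholds}, preprint (2023).
\bibitem{JKV} A.~Johansson, J.~Kahn and V.~Vu, \emph{Factors in random graphs}, Random Structures Algorithms 33 (2008), 1--28.
\bibitem{KKT} D.~Karger, P.~Klein and R.~Tarjan, \emph{A randomized linear-time algorithm to find minimum spanning trees}, J. ACM 42 (1995), 321--328.
\bibitem{KP} M.~Krivelevich and B.~Patk\'os, \emph{Equitable coloring of random graphs}, Random Structures Algorithms 35 (2009), 83--99.
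\bibitem{Lu91} T.~\L uczak, \emph{The chromatic number of random graphs}, Combinatorica 11 (1991), 45--54.
\bibitem{Lu93} T.~\L uczak, \emph{The size of the largest hole in a random graph}, Discrete Math. 112 (1993), 151--163.
\bibitem{Ma} D.~Matula, \emph{Expose-and-merge exploration and the chromatic number of a random graph}, Combinatorica 7 (1987), 275--284.
\bibitem{McD} C.~McDiarmid, \emph{Clutter percolation and random graphs}, Math. Programming Stud. 13 (1980), 17--25.
\bibitem{MNSZ} E.~Mossel, J.~Niles-Weed, N.~Sun and I.~Zadik, \emph{On the second Kahn--Kalai conjecture}, arXiv:2209.03326.
\bibitem{PSSS} H.~T.~Pham, A.~Sah, M.~Sawhney and M.~Simkin, \emph{A toolkit for robust thresholds}, arXiv:2210.03064.
\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, \emph{A Dirac-type theorem for 3-uniform hypergraphs}, Combin. Probab. Comput. 15 (2006), 229--251.
\bibitem{SS} N.~Sauer and J.~Spencer, \emph{Edge disjoint placement of graphs}, J. Combin. Theory Ser. B 25 (1978), 295--302.
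\bibitem{Su} W.~C.~S.~Suen, \emph{On large induced trees and long induced paths in sparse random graphs}, J. Combin. Theory Ser. B 56 (1992), 250--262.
\end{thebibliography}

\end{document}
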